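\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{lemABC}{Lemma}
\renewcommand{\thelemABC}{\Alph{lemABC}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SH}{\mathrm{H}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tors}{\mathrm{tors}}

\title[Bounded and unbounded obstructions]{Bounded and unbounded obstructions to the integral Tate conjecture}
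\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic zero, the obstruction to the integral Tate conjecture for one-cycles is bounded on the fibres of every smooth projective family. We prove this, and more generally the case of coniveau $i-1$ in degree $2i$ of a conjecture of Cadoret and Pirutka, unconditionally and over any base. We then show that the obstruction is not bounded on deformation classes: a single holomorphic family of simply connected threefolds has fibres over number fields realizing every cyclic group of odd order. For threefolds, unboundedness occurs exactly in Kodaira dimensions $1$ and $2$.

\begin{center}2020 \textit{Mathematics Subject Classification.} Primary: 14C25; Secondary: 14C30, 14D07, 14J30.\end{center}
\end{abstract}

\maketitle

\section{Introduction}

\noindent The torsion subgroup of an abelian group $A$ is written $A_{\tors}$. Varieties are complex unless another field is specified. A property holds at a very general point if it holds outside a countable union of proper closed subvarieties. Throughout, $k$ is a finitely generated subfield of $\C$.

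\subsection{Obstruction groups}\label{Sec:Ob} Let $X$ be a connected smooth projective variety of dimension $d$. Consider the groups of algebraic classes and of Hodge classes
$$V^a_\Z\subset \widetilde V_\Z\subset V_\Z:=\SH^{2i}(X,\Z(i)).$$
Since $V_\Z/\widetilde V_\Z$ is torsion-free, we may set
$$\Ob^i(X):=(V_\Z/V^a_\Z)_{\tors}=(\widetilde V_\Z/V_\Z^a)_{\tors}.$$
This finite group measures the gap between the integral and the rational Hodge conjectures. It plays the same role for the Tate conjectures: if $X$ is defined over $k$, Artin's comparison theorem identifies $\Ob^i(X)\otimes\Z_\ell$ with the torsion of the group of integral $\ell$-adic Tate classes modulo algebraic classes \cite[\S 3.1.5]{CP}. It vanishes for $i=0,1,d$. For $i=d-1$ the rational Hodge conjecture is known, so that $\Ob^{d-1}(X)=\widetilde V_\Z/V^a_\Z$.

\subsection{Variation in families} Let $f:X\to S$ be a smooth projective morphism with geometrically connected fibres of dimension $d$, where $S$ is a smooth, geometrically connected variety over $k$. Once all primes $\ell$ are put together, the conjecture of Cadoret and Pirutka takes the following form.

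\begin{conjecture}[{\cite[Conj. 1]{CP}}]\label{Conj}
For every $\delta\geq1$, the order of $\Ob^i(X_{\bar s})$ is bounded as $s$ runs through the closed points of $S$ with $[k(s):k]\leq\delta$.
\end{conjecture}

\noindent They prove it when $S$ is a curve, assuming the variational Hodge conjecture \cite[Thm. A]{CP}. Conjecture \ref{Conj} imposes two kinds of boundedness on the varieties $X_{\bar s}$: their fields of definition have bounded degree, and they lie in one projective family. We examine what each contributes. For one-cycles, and hence for threefolds, the first turns out to be superfluous, while the second cannot be weakened to deformation equivalence.

\subsubsection{Projective families} Recall that $\SH^m(X,\Q)$ has coniveau $\geq c$ if it restricts to zero on the complement of a closed subset of codimension $\geq c$.

\begin{thmABC}\label{ThA}
Let $X\to S$ be a smooth projective morphism with connected fibres over an irreducible complex variety. Assume that $\SH^{2i}(X_s,\Q)$ has coniveau $\geq i-1$ for very general $s$. Then
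$$\sup\{\,|\Ob^i(X_s)|\;:\;s\in S(\C)\}<+\infty .$$
\end{thmABC}

\begin{corollary}\label{Cor:Cases}
Conjecture \ref{Conj} holds, for $S$ of any dimension and with a bound independent of $\delta$, in the following cases:
\begin{enumerate}
\item $i=d-1$;
\item $i\in\{2,d-2\}$, and $\CH_0$ of a very general complex fibre is supported in dimension $\leq3$.
\end{enumerate}
In particular it holds in all codimensions for families of threefolds, of uniruled fourfolds and of rationally connected fivefolds.
\end{corollary}

\noindent We do not prove Conjecture \ref{Conj} in general. The first case not covered is that of codimension $2$ cycles on non-uniruled fourfolds.

\subsubsection{Deformation classes} Call two smooth projective varieties \emph{deformation equivalent} if they are linked by a finite chain of smooth projective families over connected varieties. Such varieties share their diffeomorphism type, Hodge numbers, Chern numbers and plurigenera. Our main result shows that none of this bounds the obstruction, even among the small deformations of a single variety.

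\begin{thmABC}\label{ThB}
There is a proper holomorphic submersion $\mathcal X\to\C$, whose fibres $X_t$ are simply connected K\"ahler threefolds, with the following property. If $t\in\Q$ has denominator $n$ in lowest terms, then
\begin{enumerate}
\item $X_t$ is projective, defined over a number field, and deformation equivalent to $X_0$;
\item there is a surjection $\Ob^2(X_t)\twoheadrightarrow\Z/n$ whose kernel is killed by $\gcd(2,n)$.
\end{enumerate}
\end{thmABC}

\noindent Thus $X_0$ satisfies the integral Hodge conjecture, while it is the limit of the varieties $X_{1/n}$, and
$$\Ob^2(X_{1/n})\simeq\Z/n\qquad(n\text{ odd}).$$
The $X_t$ are explicit fibre products of two Kummer surfaces over $\PP^1$. Their products with projective spaces give unbounded obstructions in every dimension $d\geq 3$ and every codimension $2\leq i\leq d-1$. There is no conflict with Theorem \ref{ThA}, because the family carries no relative polarization.

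\medskip
\noindent For threefolds we can say in which Kodaira dimensions this happens.

\begin{thmABC}\label{ThC}
Let $\kappa\in\{-\infty,0,1,2,3\}$. The order of $\Ob^2$ is bounded on every deformation class of smooth projective threefolds of Kodaira dimension $\kappa$ if and only if $\kappa\notin\{1,2\}$.
\end{thmABC}

\subsubsection{Unramified cohomology} By \cite[Thm. 3.7]{CTV}, the group $\Ob^2(X)$ is isomorphic to the quotient $\SH^3_{nr}(X,\Q/\Z(2))_{\rm ndiv}$ of $\SH^3_{nr}(X,\Q/\Z(2))$ by its maximal divisible subgroup. Theorems \ref{ThA} and \ref{ThB} therefore give:

\begin{corollary}
The order of $\SH^3_{nr}(X,\Q/\Z(2))_{\rm ndiv}$ is bounded in every smooth projective family of threefolds. On the other hand, every cyclic group of odd order occurs as $\SH^3_{nr}(X,\Q/\Z(2))_{\rm ndiv}$ within one deformation class of simply connected threefolds.
\end{corollary}

\subsection{Earlier work} For a single variety, reducing one-cycles or varieties with small $\CH_0$ to the Lefschetz $(1,1)$-theorem is classical, see \cite{BS}. Theorem \ref{ThA} makes this reduction uniform. Obstruction groups of arbitrarily large order go back to Koll\'ar's hypersurfaces \cite{Kollar}, whose Betti numbers grow with the order.

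The valuative argument of Lemma \ref{Lem:LT} is in the tradition of Lang and Tate \cite{LT}. Degenerating elliptic curves were used by Gabber \cite[Appendice]{CT} to bound indices of Brauer classes from below, and by Benoist and Ottem \cite{BO} to contradict the integral Hodge conjecture. The closest precedent of Theorem \ref{ThB} is due to Hotchkiss \cite{Hot}, who deduced from Gabber's bound that the integral Hodge conjecture fails for twisted products $C\times E_1\times\cdots\times E_r$ of a curve and elliptic curves. Our torsors may be viewed as Fourier--Mukai duals of such twists. Working with torsors keeps the dimension and the topology fixed as the order of the twist grows.

The index of a fibration also detects non-algebraic classes in \cite{CTV,OS}. The example of Subsection \ref{Sec:Kappa2} rests on the absence of a universal zero-cycle on a surface, a mechanism used by Alexandrou \cite{Ale}.

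$$***$$

\noindent Section \ref{Sec:Proj} proves Theorem \ref{ThA} and Corollary \ref{Cor:Cases}. Section \ref{Sec:Family} constructs the family $\mathcal X$ and derives Theorem \ref{ThB} from a topological lemma and an arithmetic one. Section \ref{Sec:Three} proves Theorem \ref{ThC}.

\section{Uniform bounds in projective families}\label{Sec:Proj}

\subsection{Supports in families} Let $X\to S$ be as in Theorem \ref{ThA}, of relative dimension $d$. We may assume $i\geq 1$. Set $m=2d-2i$. By duality, $\SH^{2i}(X_s,\Q)$ restricts to zero outside a closed subset $Z\subset X_s$ if and only if
\begin{equation}\label{Eq:Inj}
\SH^m(X_s,\Q)\to\SH^m(Z,\Q)\ \text{ is injective.}
\end{equation}

\begin{lemma}\label{Lem:Support}
There are a surjective projective morphism $S'\to S$ and a closed subscheme $Z\subset X\times_SS'$ all of whose fibres over $S'(\C)$ have dimension $\leq d-i+1$ and satisfy \eqref{Eq:Inj}.
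\end{lemma}

\begin{proof}
The subschemes of dimension $\leq d-i+1$ of the fibres are parametrized by countably many Hilbert schemes $H$, each projective over $S$. Let $f:X_H\to H$ be the pulled-back family and $h:Z\to H$ the universal subscheme. By proper base change, \eqref{Eq:Inj} fails exactly at the points where the constructible sheaf
$$\ker[R^mf_*\Q\to R^mh_*\Q]$$
has a non-zero stalk. This sheaf is contained in a local system, so these points form an analytically open set. Being constructible, this set is Zariski open. Its complement $H^+$ thus has closed image in $S$. By assumption these countably many images contain the very general point of $S$. One of them is therefore equal to $S$, and we take for $S'$ the corresponding $H^+$.
\end{proof}

\subsection{Proof of Theorem \ref{ThA}} By Lemma \ref{Lem:Support} and noetherian induction, it suffices to bound $|\Ob^i(X_s)|$ on a dense open subset $U$ of an arbitrary irreducible closed subvariety of $S'$.

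Resolve the components of the generic fibre of $Z_U\to U$, multiply them by suitable projective spaces, and shrink $U$. We may then assume that $U$ is smooth and that there are a smooth projective $g:Y\to U$ of pure relative dimension $d-i+1$ and a $U$-morphism $j:Y\to X_U$ with image $Z_U$. By \cite[Prop. 8.2.7]{Hodge3}, the maps from $\SH^m(X_s,\Q)$ to $\SH^m(Z_s,\Q)$ and to $\SH^m(Y_s,\Q)$ have the same kernel, which is zero. Dually, the Gysin morphism
$$j_*:R^2g_*\Q(1)\to R^{2i}f_*\Q(i)$$
is surjective. The orthogonal complement of its kernel for a polarization provides a section $\sigma$ of $j_*$ as a morphism of variations of Hodge structure. Since $U$ is connected, there is an integer $N\geq 1$ such that $N\sigma$ carries integral classes to integral classes at every point.

Let $s\in U(\C)$ and $\alpha\in\widetilde V_{\Z,s}$. Lift $N\sigma(\alpha)$ to $\beta\in\SH^2(Y_s,\Z(1))$. This is a Hodge class, hence the class of a divisor. The difference $N\alpha-j_*\beta$ is torsion. So $\Ob^i(X_s)$ is killed by $N':=N|(V_\Z)_{\tors}|$. If $V_\Z$ is generated by $b$ elements, so is its subquotient $\Ob^i(X_s)$, and $|\Ob^i(X_s)|\leq N'^{\,b}$. \qed

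\subsection{Proof of Corollary \ref{Cor:Cases}} Cup product with a hyperplane class $L$ raises the coniveau by one. By hard Lefschetz, $\SH^{2d-2}=L^{d-2}\SH^2$ has coniveau $\geq d-2$, which gives (1).

If $\CH_0(X_s)$ is supported in dimension $\leq3$, the decomposition of the diagonal gives $\SH^4_{nr}(X_s,\Q)=0$, see \cite{BS} and \cite[Prop. 3.3]{CTV}. Hence $\SH^4$ has coniveau $\geq1$ and, for $d\geq 4$, $\SH^{2d-4}=L^{d-4}\SH^4$ has coniveau $\geq d-3$. This gives (2). For the last assertion, note that $\CH_0$ of a uniruled fourfold is supported on an ample divisor. \qed

\begin{remark}
For one-cycles the bound is explicit. If $\beta\in\SH^2(X,\Z)$ and $L^{d-2}\beta$ is a Hodge class, then so is $\beta$. Therefore $\widetilde V_\Z/L^{d-2}\NS(X)$ embeds in the finite group
$$\mathrm{coker}[L^{d-2}:\SH^2(X,\Z)\to\SH^{2d-2}(X,\Z)],$$
whose order is thus a multiple of $|\Ob^{d-1}(X)|$.
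\end{remark}

\section{A family with unbounded obstruction}\label{Sec:Family}

\subsection{Cyclic torsors} Let $B$ be an elliptic curve and $B'\to B$ an isogeny whose kernel is generated by a point $b$ of order $n$. For an elliptic curve $E$ and a point $P\in E$ of order $n$, set
$$A(E,P):=(B'\times E)/\langle(b,P)\rangle\longrightarrow B .$$
This abelian surface contains $B'$. It is the $E$-torsor over $B$ induced from the $\Z/n$-cover $B'\to B$ by the homomorphism $\Z/n\to E$, $1\mapsto P$.

\begin{lemma}\label{Lem:Def}
The homomorphism $A(E,P)\to B$ is linked to the projection $B\times E\to B$ by a chain of families of abelian surfaces fibred over $B$, parametrized by smooth connected algebraic curves.
\end{lemma}

\begin{proof}
All pairs $(E,P)$ occur in one family over a connected modular curve. One of them is $(B',b)$, and $(z,w)\mapsto(z\bmod b,\,w-z)$ identifies $A(B',b)$ with $B\times B'$ over $B$. It remains to deform $B'$ to $E$.
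\end{proof}

\noindent Now let $K$ be a complete field of characteristic $0$ with a valuation $v:K^\times\to\R$, and let $E$ be the Tate curve over $K$ with parameter $q$. The valuation induces a Galois-invariant homomorphism
$$v:E(\overline K)=\overline K^\times/q^\Z\to\R/v(q)\Z ,$$
whose kernel on $E[n]$ is $\mu_n$.

\begin{lemma}\label{Lem:LT}
Let $P\in E(K)$ have order $n$, and let $m$ divide the order of $v(P)$. Let $\chi\in\SH^1(K,\Z/n)$. If the $E$-torsor induced from $\chi$ by $1\mapsto P$ has a $K$-point, then $\chi$ maps to zero in $\SH^1(K,\Z/m)$.
\end{lemma}

\begin{proof}
By assumption there is $Q\in E(\overline K)$ with $\sigma Q-Q=\chi(\sigma)P$ for all $\sigma\in\mathrm{Gal}(\overline K|K)$. Applying $v$ gives $\chi(\sigma)v(P)=0$.
\end{proof}

\subsection{Construction of $\mathcal X$}

\subsubsection{The elliptic curves}\label{Sec:Curves} Let $R_1=\{0,1,2,3\}$ and $R_2=\{4,5,6,7\}$. For $j=1,2$ let $B_j\to\PP^1$ be the double cover $y^2=\prod_{a\in R_j}(x-a)$. With a ramification point as origin, $B_j$ is an elliptic curve over $\Q$ and $\PP^1=B_j/\pm1$. Let
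$$E:\ y^2+y=x^3+4x .$$
We use only the following properties.
\begin{enumerate}
\item[a)] For $p\in\{19,31\}$, the curve $E$ has multiplicative reduction at $p$, and the eight points of $R_1\cup R_2$ stay distinct modulo $p$.
\item[b)] $\Hom(B_j,E)=0$ over $\C$.
\item[c)] For every prime $\ell$, the $\mathrm{Gal}(\overline\Q|\Q)$-module $E[\ell]$ is irreducible.
\end{enumerate}
Indeed, $E$ has discriminant $-7\cdot19\cdot31$ and $c_4=-192$, so it is semistable and a) holds. Since $B_j$ has good reduction at $19$, b) follows. For $\ell=2$, c) holds because $4x^3+16x+1$ has no rational root. If $\ell$ is odd and $E[\ell]$ is reducible, semistability forces $\ell$ to divide $|E(\F_r)|$ for every good prime $r\neq\ell$ \cite[\S5.4]{Serre}. This is excluded by $|E(\F_3)|=4$ and $|E(\F_5)|=8$.

\subsubsection{The threefolds} Write $B_j=\C/\Lambda_j$ and $E=\C/\Lambda$. Fix surjective homomorphisms $y_j:\Lambda_j\to\Z$ and a primitive vector $e\in\Lambda$. For $t\in\C$ set
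$$A_{j,t}:=(\C\times E)/\{(\lambda,\ t\,y_j(\lambda)e):\lambda\in\Lambda_j\}.$$
These are complex tori, extensions of $B_j$ by $E$, which vary holomorphically with $t$. Let $S_{j,t}$ be the Kummer surface of $A_{j,t}$, and let
$$g_j:S_{j,t}\to B_j/\pm1=\PP^1$$
be the induced genus one fibration. The fixed points of $-1$ lie over $R_j$, so $g_j$ is a submersion over $\PP^1\setminus R_j$. Define
$$X_t:=S_{1,t}\times_{\PP^1}S_{2,t}.$$
Over each point of $\PP^1$, at least one of $g_1,g_2$ is a submersion. Hence the $X_t$ are the fibres of a proper holomorphic submersion $\mathcal X\to\C$. They are K\"ahler, being submanifolds of products of K3 surfaces. By adjunction,
\begin{equation}\label{Eq:K}
K_{X_t}\text{ is the pull-back of }\mathcal O_{\PP^1}(2).
\end{equation}

Suppose $t\in\Q$ has denominator $n$. Then $P:=te\in E$ has order $n$. The torus $A_{j,t}$ is the surface $A(E,P)$ attached to the cyclic isogeny $B_j':=\C/y_j^{-1}(n\Z)\to B_j$. All these data are defined over $\overline\Q$. So $X_t$ is projective and defined over a number field. Applying Lemma \ref{Lem:Def} to each of the two factors shows that $X_t$ is deformation equivalent to $X_0$. This proves Theorem \ref{ThB} (1).

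\subsection{The main lemmas} We identify $\SH^4(X_t,\Z(2))$ with $\SH_2(X_t,\Z)$, and $\SH^2(S_{j,t},\Z(1))$ with $\SH_2(S_{j,t},\Z)$. The \emph{degree} of a class in one of these groups is its image in $\SH_2(\PP^1,\Z)=\Z$.

\begin{lemABC}\label{LemA}
The manifold $X_t$ is simply connected, and the two projections induce an isomorphism
$$\SH_2(X_t,\Z)\xrightarrow{\ \sim\ }\{(\gamma_1,\gamma_2)\in\SH_2(S_{1,t},\Z)\oplus\SH_2(S_{2,t},\Z):\deg\gamma_1=\deg\gamma_2\}.$$
\end{lemABC}

\begin{lemABC}\label{LemB}
If $t\in\Q$ has denominator $n$, every curve on $X_t$ has degree divisible by $n^2$.
\end{lemABC}

\subsubsection{Proof of Theorem \ref{ThB} (2), assuming the lemmas} We drop $t$ from the notation. The map of Lemma \ref{LemA} is a morphism of Hodge structures, so
$$\widetilde V_\Z=\{(\gamma_1,\gamma_2)\in\NS(S_1)\oplus\NS(S_2):\deg\gamma_1=\deg\gamma_2\}.$$
The curve $B_j'\subset A_j$ is stable under $-1$. It therefore gives a curve $D_j:=B'_j/\pm1\to S_j$ of degree $n$. For an irreducible curve $\Gamma\subset S_1$, the image in $X$ of the cycle $\Gamma\times_{\PP^1}D_2$ has class $(n[\Gamma],\deg(\Gamma)[D_2])$. By linearity,
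\begin{equation}\label{Eq:Alg}
(n\gamma,\ \deg(\gamma)[D_2])\in V^a_\Z\qquad\text{for all }\gamma\in\NS(S_1).
\end{equation}
This class has degree $n\deg\gamma$, so Lemma \ref{LemB} shows that $n$ divides $\deg\gamma$. The Hodge class $([D_1],[D_2])$ has degree $n$, and \eqref{Eq:Alg} with $\gamma=[D_1]$ has degree $n^2$. Hence
$$\deg\widetilde V_\Z=n\Z,\qquad\deg V^a_\Z=n^2\Z ,$$
and the degree induces a surjection $\Ob^2(X)\twoheadrightarrow n\Z/n^2\Z$.

Its kernel is generated by the classes $(\gamma,0)$ and $(0,\gamma)$, where $\gamma$ is a divisor class of degree $0$. By symmetry it is enough to treat $(\gamma,0)$. By \eqref{Eq:Alg}, $n(\gamma,0)$ is algebraic.

It remains to see that $2(\gamma,0)$ is algebraic. The Jacobian of the generic fibre of $g_1$ is the quadratic twist of $E$ by $\C(B_1)|\C(x)$. Its rational points are the morphisms $B_1\to E$ commuting with $-1$. By b) these are constant, hence $2$-torsion. So $2\gamma$ is trivial on the generic fibre, and is a combination of components $\Theta$ of fibres of $g_1$. Each such $\Theta$ lifts to a curve $\Theta\times\{\mathrm{pt}\}\subset X$, of class $([\Theta],0)$. \qed

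\subsubsection{Proof of Lemma \ref{LemA}} The families $X_t$ and $S_{j,t}$ are topologically trivial over $\C$, and the projections vary continuously. So we may take $t=0$. Then $S_j$ is the Kummer surface of $B_j\times E$, and $B_j\times\{0\}$ gives a section $s_j$ of $g_j$. These sections define embeddings
$$\iota_1=(\mathrm{id},s_2g_1):S_1\to X,\qquad\iota_2=(s_1g_2,\mathrm{id}):S_2\to X.$$

The circle $\{\mathrm{Re}\,x=7/2\}\cup\{\infty\}$ cuts $\PP^1$ into two closed discs $\Delta_1\supset R_1$ and $\Delta_2\supset R_2$. The fibration $g_1$ is the trivial fibration with fibre $E$ over $\Delta_2$, and so is $g_2$ over $\Delta_1$. In both cases $s_j$ is the zero section. With $M_j:=g_j^{-1}(\Delta_j)$, we get
$$X=(M_1\times E)\cup(E\times M_2),\qquad(M_1\times E)\cap(E\times M_2)=S^1\times E\times E .$$
The manifold $M_j$ is the complement of a tubular neighbourhood of a smooth fibre in the simply connected surface $S_j$. So $\pi_1(M_j)$ is normally generated by a meridian of this fibre. That meridian bounds the disc $s_j(\Delta_j)$, whence $\pi_1(M_j)=1$. The fundamental group of each of the two pieces of $X$ thus comes from its factor $E$, and is killed in the other piece. By van Kampen's theorem, $\pi_1(X)=1$.

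In the Mayer--Vietoris sequence, the image of $\SH_2(X)\to\SH_1(S^1\times E\times E)$ is the kernel of the projection onto $\SH_1(E)\oplus\SH_1(E)$. It is generated by $[S^1]$, which is the image of the section $\iota_{1*}[s_1]=\iota_{2*}[s_2]$. Moreover,
$$\SH_2(M_1\times E)=\SH_2(M_1)\oplus\SH_2(E).$$
The first summand maps into the image of $\iota_{1*}$, and the second into that of $\iota_{2*}$. The other piece is symmetric. It follows that
$$\iota_{1*}+\iota_{2*}:\SH_2(S_1)\oplus\ker[\deg:\SH_2(S_2)\to\Z]\longrightarrow\SH_2(X)$$
is surjective. Its composite with the map of the lemma is $(\gamma_1,\gamma_2)\mapsto(\gamma_1,\deg(\gamma_1)[s_2]+\gamma_2)$, which is bijective. Hence both maps are bijective. \qed

\subsubsection{Proof of Lemma \ref{LemB}} Fix a prime $\ell$ dividing $n$, and let $m$ be the $\ell$-part of $n$. We show that $m^2$ divides the degree of every curve. Choose $p\in\{19,31\}$ different from $\ell$.

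\medskip\noindent\textit{Choice of a place.} Over $\C_p$, the curve $E$ is a Tate curve. By c), there is an embedding $\overline\Q\hookrightarrow\C_p$ under which the point $(n/\ell)P$ does not lie on the line $\mu_\ell\subset E[\ell]$. The order of $v(P)$ is then divisible by $m$. Extend this embedding to a field isomorphism $\C\simeq\C_p$, and regard all varieties as defined over $\C_p$.

\medskip\noindent\textit{A field extension of degree $m^2$.} Let $B_j''\to B_j$ be the subcover of degree $m$ of $B'_j\to B_j$. Let $\widehat K$ be the completion of $K:=\C_p(x)$ for the Gauss norm, and set
$$K_0:=\C_p(B_1)\otimes_K\C_p(B_2)\otimes_K\widehat K\ \subset\ M:=\C_p(B_1'')\otimes_K\C_p(B_2'')\otimes_K\widehat K .$$
We claim that $M$ is a field.

By a), and since $p\nmid 2m$, the cover $B_j''\to\PP^1$ extends to a finite flat cover of $\PP^1$ over the ring of integers of $\C_p$. Its special fibre is an elliptic curve, Galois of degree $2m$ over $\PP^1_{\overline\F_p}$ and branched only over $R_j$. The two branch loci are disjoint. So the intersection of the two function fields is unramified over $\PP^1_{\overline\F_p}$, hence equal to $\overline\F_p(x)$. The two Galois extensions are therefore linearly disjoint.

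Consequently $M=\mathcal M\otimes\widehat K$, where $\mathcal M$ is a finite free algebra over the valuation ring of $\widehat K$ whose reduction is a field. Every non-zero element of $M$ has a $\widehat K^\times$-multiple in $\mathcal M$ with non-zero reduction. So $M$ has no zero divisors, which proves the claim. In particular $K_0$ is a field, and $[M:K_0]=m^2$.

\medskip\noindent\textit{Conclusion.} Let $\Gamma\subset X_t$ be an irreducible curve of positive degree, with function field $K'$. Write $K'\otimes_KK_0=\prod_\nu K_\nu$ as a product of finite extensions of $K_0$. Each $K_\nu$ is complete, and the generic fibres of $g_1$ and $g_2$ both have a $K_\nu$-point.

Over $\C_p(B_j)$, the generic fibre of $g_j$ is that of $A_{j,t}\to B_j$, that is, the torsor induced from $B_j'\to B_j$ by $1\mapsto P$. By Lemma \ref{Lem:LT}, both covers $B_j''\to B_j$ split over $K_\nu$. This yields a $K_0$-algebra homomorphism $M\to K_\nu$. Since $M$ is a field, $m^2$ divides $[K_\nu:K_0]$. Hence $m^2$ divides $\deg\Gamma=\sum_\nu[K_\nu:K_0]$. \qed

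\section{Deformation classes of threefolds}\label{Sec:Three}

\noindent We now prove Theorem \ref{ThC}. The case $\kappa=1$ follows from Theorem \ref{ThB} and \eqref{Eq:K}.

\subsection{Kodaira dimensions $-\infty$, $0$ and $3$} We rely on the following known results.

\begin{fact}\label{Fact}\
\begin{enumerate}
\item Plurigenera are constant in smooth projective families \cite{Siu}.
\item One has $\Ob^2(X)=0$ if $X$ is a uniruled threefold \cite{Voisin}, or a threefold with $\kappa(X)=0$ and $\SH^0(X,K_X)\neq0$ \cite{Totaro}.
\item The group $\Ob^{d-1}$ is a birational invariant of smooth projective $d$-folds \cite{SV}.
\item Smooth projective varieties of general type of given dimension and bounded canonical volume are birationally bounded \cite{HM,Tak}.
\end{enumerate}
\end{fact}

\noindent A threefold with $\kappa=-\infty$ is uniruled \cite{Abundance}, so its obstruction vanishes.

If $\kappa(X)=0$, then $X$ has a terminal minimal model whose canonical class is torsion \cite{Abundance}. The order $I$ of this class is the least positive integer with $\SH^0(X,IK_X)\neq0$, so it is constant on the deformation class. Resolving the index one cover gives a morphism $\pi:X'\to X$ of degree $I$, with $\kappa(X')=0$ and $\SH^0(X',K_{X'})\neq0$. For every integral Hodge class $\alpha$ of degree $4$ on $X$, the class $I\alpha=\pi_*\pi^*\alpha$ is algebraic by Fact \ref{Fact} (2). So $\Ob^2(X)$ is a subquotient of $\SH^4(X,\Z)$ killed by $I$, and its order is bounded on the deformation class.

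If $\kappa=3$, the canonical volume is constant on the deformation class, and the following applies.

\begin{corollary}
For $X$ of general type and of dimension $d$, the order of $\Ob^{d-1}(X)$ is bounded in terms of $d$ and the canonical volume of $X$.
\end{corollary}

\begin{proof}
By Fact \ref{Fact} (4), resolution of singularities and noetherian induction, the varieties in question are birational to fibres of finitely many smooth projective families. Apply Fact \ref{Fact} (3) and Theorem \ref{ThA}.
\end{proof}

\subsection{Kodaira dimension $2$}\label{Sec:Kappa2}

\subsubsection{The base curve} Let $B$ and $F$ be non-isogenous elliptic curves. For each $n\geq1$ fix a cyclic isogeny $B_n\to B$ of degree $n$. Let $C$ be a very general member of a very ample linear system on $B\times F$, and let $\varphi:C\to F$ be the projection. Set $C_n:=C\times_BB_n$. This is a smooth ample curve on $B_n\times F$. So it is connected, and $\SH_1(C_n,\Z)\to\SH_1(B_n\times F,\Z)$ is surjective.

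\begin{lemma}\label{Lem:NL}
For every $n$, every morphism $C_n\to F$ factors through $C$.
\end{lemma}

\begin{proof}
Let $U$ be the locus of smooth members of the linear system. Since $C$ is very general, the group of Hodge classes
$$\Hom(\Jac(C_n),F)\subset\SH^1(C_n,\Z)\otimes\SH_1(F,\Z)$$
is stable under $\pi_1(U)$. The action preserves a definite form, so it factors through a finite group. On the other hand, $\pi_1(U)$ is generated by loops around the nodal members of a Lefschetz pencil. The preimages of these members in $B_n\times F$ are again nodal, so the loops act unipotently. The action on $\Hom(\Jac(C_n),F)$ is therefore trivial.

The total space of the pulled-back linear system is a projective bundle over $B_n\times F$. By the theorem of the fixed part \cite[Thm. 4.1.1]{Hodge2}, the invariant part of $\SH^1(C_n,\Q)$ is thus $\SH^1(B_n\times F,\Q)$. The kernel of $\Jac(C_n)\to B_n\times F$ is connected, so every homomorphism $\Jac(C_n)\to F$ factors through $B_n\times F$. As $\Hom(B_n,F)=0$, it even factors through the projection to $F$.
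\end{proof}

\subsubsection{The threefolds} Let $k_0\subset\C$ be a countable algebraically closed field over which $C\subset B\times F$ is defined. Let $\Omega$ be the completed algebraic closure of $k_0(\!(q)\!)$, and fix a $k_0$-isomorphism $\C\simeq\Omega$. In this subsection, $E$ denotes the complex elliptic curve corresponding to the Tate curve with parameter $q$, and $P_n\in E$ is the point $q^{1/n}$. Using the isogeny $B_n\to B$, form
$$T_n:=A(E,P_n)\times_BC .$$
By Lemma \ref{Lem:Def}, the threefolds $T_n\times C$ are all deformation equivalent to $C\times E\times C$, which has Kodaira dimension $2$.

\begin{lemma}\label{Lem:Order}
The group $\Ob^2(T_n\times F)$ contains an element $\alpha$ of order divisible by $n$.
\end{lemma}

\noindent This finishes the proof of Theorem \ref{ThC}. Indeed, let $\pi=\mathrm{id}\times\varphi:T_n\times C\to T_n\times F$. Since $\pi_*\pi^*\alpha=\deg(\varphi)\alpha$, the element $\pi^*\alpha\in\Ob^2(T_n\times C)$ has order at least $n/\deg\varphi$.

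\subsubsection{Proof of Lemma \ref{Lem:Order}} A class $\gamma\in\SH_2(T_n\times F,\Z)$ pushes forward to $C\times F$, where it acts as a correspondence. This defines a homomorphism
$$h(\gamma):\SH_1(C,\Z)\to\SH_1(F,\Z),$$
additive in $\gamma$.

\medskip\noindent\textit{A Hodge class with $h(\alpha)=\varphi_*$.} The fibration $A(E,P_n)\to B$ is topologically trivial. So there is an isomorphism of Hodge structures
$$\SH_1(T_n,\Z)\simeq\SH_1(A(E,P_n),\Z)\times_{\SH_1(B,\Z)}\SH_1(C,\Z).$$
Let $\varphi^!:\SH_1(F,\Z)\to\SH_1(C,\Z)$ be the transfer. Its composite with the map to $\SH_1(B,\Z)$ vanishes, because $\Hom(F,B)=0$. Hence $(0,\varphi^!)$ is a morphism of Hodge structures $\SH_1(F,\Z)\to\SH_1(T_n,\Z)$. By duality on $F$ it defines, with a suitable sign, a Hodge class $\alpha\in\SH_1(T_n,\Z)\otimes\SH_1(F,\Z)$ such that $h(\alpha)=\varphi_*$.

Since $\varphi_*$ is surjective, $r\varphi_*$ is divisible by $n$ only if $r$ is. It is therefore enough to show that $h([\Gamma])$ is divisible by $n$ for every irreducible curve $\Gamma\subset T_n\times F$.

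\medskip\noindent\textit{Algebraic classes.} If $\Gamma$ does not dominate $C$, then $h([\Gamma])=0$. Otherwise, work over $\Omega$. Let $K=\Omega(C)$ and $K'=\Omega(\Gamma)$, and let $Q\in F(K')$ be given by the projection $\Gamma\to F$. Then $h([\Gamma])$ is induced by the morphism
$$u:=\Tr_{K'|K}Q\in F(K)=\mathrm{Mor}_\Omega(C,F).$$

Let $\widehat K$ be the completion of $K$ for the Gauss valuation, whose residue field is $k_0(C)$. Then $M:=\widehat K\otimes_{k_0(C)}k_0(C_n)$ is an unramified Galois extension of $\widehat K$ of degree $n$, with residue field $k_0(C_n)$. The generic fibre of $T_n\to C$ has a $K'$-point, and $v(P_n)$ has order $n$. By Lemma \ref{Lem:LT}, every factor of $K'\otimes_K\widehat K$ contains $M$. Hence $u\in\Tr_{M|\widehat K}F(M)$.

As $F$ is proper and defined over $k_0$, there is a Galois-equivariant reduction homomorphism $F(M)\to F(k_0(C_n))$. So the reduction $\bar u:C\to F$ of $u$ is the trace of a morphism $C_n\to F$. By Lemma \ref{Lem:NL}, that morphism comes from $C$, so $\bar u$ is $n$ times a morphism $C\to F$.

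Finally, homomorphisms $\Jac(C)\to F$ are all defined over $k_0$. Thus $u$ is a translate of a morphism defined over $k_0$, and $\bar u$ is a translate of the same morphism. They induce the same map on $\SH_1$, so $h([\Gamma])$ is divisible by $n$. \qed

\begin{thebibliography}{CTV12}

\bibitem[Al26]{Ale} T. Alexandrou, \emph{A surface with representable $\mathrm{CH}_0$-group but no universal zero-cycle}, arXiv:2602.13435.

\bibitem[BO20]{BO} O. Benoist and J. C. Ottem, \emph{Failure of the integral Hodge conjecture for threefolds of Kodaira dimension zero}, Comment. Math. Helv. \textbf{95} (2020).

\bibitem[BS83]{BS} S. Bloch and V. Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. \textbf{105} (1983).

\bibitem[CP24]{CP} A. Cadoret and A. Pirutka, \emph{Uniform bounds for obstructions to the integral Tate conjecture}, arXiv preprint, October 2024.

\bibitem[CT02]{CT} J.-L. Colliot-Th\'el\`ene, \emph{Exposant et indice d'alg\`ebres simples centrales non ramifi\'ees}, with an appendix by O. Gabber, Enseign. Math. \textbf{48} (2002).

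\bibitem[CTV12]{CTV} J.-L. Colliot-Th\'el\`ene and C. Voisin, \emph{Cohomologie non ramifi\'ee et conjecture de Hodge enti\`ere}, Duke Math. J. \textbf{161} (2012).

\bibitem[D71]{Hodge2} P. Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES \textbf{40} (1971).

\bibitem[D74]{Hodge3} P. Deligne, \emph{Th\'eorie de Hodge, III}, Publ. Math. IH\'ES \textbf{44} (1974).

\bibitem[HM06]{HM} C. Hacon and J. McKernan, \emph{Boundedness of pluricanonical maps of varieties of general type}, Invent. Math. \textbf{166} (2006).

\bibitem[Ho22]{Hot} J. Hotchkiss, \emph{Hodge theory of twisted derived categories and the period-index problem}, arXiv:2212.10638.

\bibitem[K92]{Kollar} J. Koll\'ar, \emph{Trento examples}, in: Classification of irregular varieties, Lecture Notes in Math. \textbf{1515}, Springer, 1992.

\bibitem[K+92]{Abundance} J. Koll\'ar et al., \emph{Flips and abundance for algebraic threefolds}, Ast\'erisque \textbf{211} (1992).

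\bibitem[LT58]{LT} S. Lang and J. Tate, \emph{Principal homogeneous spaces over abelian varieties}, Amer. J. Math. \textbf{80} (1958).

\bibitem[OS20]{OS} J. C. Ottem and F. Suzuki, \emph{An $\mathcal O$-acyclic variety of even index}, with an appendix by O. Wittenberg, arXiv:2010.06079.

\bibitem[Se72]{Serre} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972).

\bibitem[Si02]{Siu} Y.-T. Siu, \emph{Extension of twisted pluricanonical sections with plurisubharmonic weight and invariance of semipositively twisted plurigenera for manifolds not necessarily of general type}, in: Complex geometry, Springer, 2002.

\bibitem[SV05]{SV} C. Soul\'e and C. Voisin, \emph{Torsion cohomology classes and algebraic cycles on complex projective manifolds}, Adv. Math. \textbf{198} (2005).

\bibitem[Ta06]{Tak} S. Takayama, \emph{Pluricanonical systems on algebraic varieties of general type}, Invent. Math. \textbf{165} (2006).

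\bibitem[To21]{Totaro} B. Totaro, \emph{The integral Hodge conjecture for 3-folds of Kodaira dimension zero}, J. Inst. Math. Jussieu \textbf{20} (2021).

\bibitem[V06]{Voisin} C. Voisin, \emph{On integral Hodge classes on uniruled or Calabi--Yau threefolds}, in: Moduli spaces and arithmetic geometry, Adv. Stud. Pure Math. \textbf{45}, 2006.

\end{thebibliography}
\end{document}
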